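\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\F}[1]{{\mathfrak #1}}
\newcommand\Homeo{\operatorname{Homeo}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[On invariant measures and undistorted homeomorphisms]
{On invariant measures and undistorted homeomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F a$ be a real degree one cohomology class of a compact space~$X$.
Gal and K\k{e}dra proved that a homeomorphism with two Nielsen
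nonequivalent invariant measures is undistorted in the group of
homeomorphisms preserving~$\F a$. We give a short proof, consisting of
one formula with a partition of unity and one telescoping sum. It takes
place on $X$ itself and needs no bundles, lifts or seminorms.
\end{abstract}

\maketitle

\section{Introduction and the statement of the results}\label{S:intro}

Fix a path-connected space $X$ which has a universal cover, and a class
$\F a\in H^1(X;\B R)$. As is usual in covering theory, we understand
that $X$ is locally path-connected and semilocally simply connected
(but see Remark~\ref{R:lpc}). We write $\Homeo(X,\F a)$ for the group
of those homeomorphisms $h$ of $X$ for which $h^*\F a=\F a$.

Cochains are singular. Thus a zero-cochain is an arbitrary function on
$X$, and a one-cochain $\alpha$ assigns a number $\int_\gamma\alpha$ to
each path $\gamma$. If $\alpha$ represents $\F a$ and
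$h\in\Homeo(X,\F a)$, then $h^*\alpha-\alpha$ is the coboundary of a
function $\F K_\alpha(h)$, unique up to a constant. This says that
\begin{equation}\label{Eq:K}
\int_{h\gamma}\alpha-\int_\gamma\alpha
=\F K_\alpha(h)(y)-\F K_\alpha(h)(x)
\end{equation}
for every path $\gamma$ from $x$ to $y$.

We call $\alpha$ {\bf admissible} if $\F K_\alpha(h)$ is continuous for
all $h\in\Homeo(X,\F a)$. Admissibility is the standing assumption of
Gal and K\k{e}dra \cite{GK}, and we show in Lemma~\ref{L:admissible}
that it can always be arranged on a paracompact Hausdorff space.
Suppose that $X$ is compact and $\alpha$ is admissible. Two Borel
probability measures $\mu$ and $\nu$ invariant under
$g\in\Homeo(X,\F a)$ are {\bf Nielsen nonequivalent} if
$$
\int\F K_\alpha(g)\,d\mu\neq\int\F K_\alpha(g)\,d\nu .
$$

The purpose of this note is to give a simpler proof of the main theorem
of \cite{GK}. The proof is in Section~\ref{SS:proof}, and distortion is
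recalled in Section~\ref{SS:distortion}.

\begin{theorem}[{Gal and K\k{e}dra \cite[Theorem 1.1]{GK}}]\label{T:main}
Suppose that $X$ is compact and $\alpha$ is any admissible
representative of $\F a$. Every $g\in\Homeo(X,\F a)$ which preserves
two Nielsen nonequivalent measures is undistorted in $\Homeo(X,\F a)$.
\end{theorem}

Together with Lemma~\ref{L:admissible}, the theorem gives criteria in
which no cocycle is mentioned. Here is the simplest one.

\begin{corollary}[{\cite[Corollary 1.2]{GK}}]
Let $X$ be compact and Hausdorff, and let $\gamma$ be a path whose
endpoints are fixed by $g\in\Homeo(X,\F a)$. If $\F a$ does not vanish
on the cycle $g\gamma-\gamma$, then $g$ is undistorted in
$\Homeo(X,\F a)$.
\end{corollary}

\begin{proof}
Choose an admissible $\alpha$. By \eqref{Eq:K}, the Dirac measures at
the two endpoints are Nielsen nonequivalent.
\end{proof}

\subsection{Distortion in groups}\label{SS:distortion}
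Let $S=S^{-1}$ be a finite subset of a group $G$. For $h$ in the
subgroup $\langle S\rangle$, the {\bf word length} $|h|_S$ is the least
number of factors needed to write $h$ as a product of elements of $S$.
An element $g\in G$ is {\bf undistorted} in $G$ if
$$
\lim_{n\to\infty}\frac{|g^n|_S}{n}>0
$$
for every such $S$ with $g\in\langle S\rangle$. The limit exists by
subadditivity.

\subsection*{Historical remarks}
The original proof has two halves. The first produces an admissible
cocycle \cite[Lemma 2.1 and Section 4]{GK}. It takes a section of a
flat bundle with contractible fibre, passes to the covering associated
with $\F a$, and lifts homeomorphisms equivariantly to that covering.
It then returns to $X$ through a correspondence between singular
cocycles and equivariant functions, proved in an appendix. Maruyama
\cite{M} uses the same bundle construction for his analogue of the
theorem for bundle automorphisms. We replace all of this by
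formula~\eqref{Eq:sum}.

The second half \cite[Sections 2.1--2.3]{GK} treats $\F K_\alpha$ as a
group cocycle with values in functions modulo constants. From it are
derived a seminorm on $\Homeo(X,\F a)$ and a Lipschitz function which
is a homomorphism on $\langle g\rangle$. An abstract criterion of this
kind, also proved with a seminorm, is \cite[Theorem 1.6]{BKMS}. We
instead apply \eqref{Eq:K} to the successive images of one path.

The underlying principle is not ours. Finding a quantity which changes
boundedly under a generator and linearly under the powers of $g$ is the
idea of \cite{GK} and of its predecessor \cite{GK1}, which follows work
of Polterovich \cite{P}. Franks and Handel \cite{FH} detect undistorted
surface diffeomorphisms by following curves, and averaging a degree one
class against an invariant measure goes back to Schwartzman \cite{S}.
Patching local primitives by a partition of unity is the familiar
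device of the \v{C}ech--de Rham argument \cite[\S 8]{BT}. Admissible
cocycles can also be obtained from Farber's continuous closed
one-forms, whose existence he derives from sheaf cohomology
\cite[Lemma A.4]{F}. Our contribution is only the shorter route, which
relies on none of these results.

\section{Proofs of main results}\label{S:proofs}

The two proofs below are independent of each other. The lemma serves
only to show that the cocycle in the statement of Theorem~\ref{T:main}
exists.

\subsection{The function $\F K_\alpha(h)$}\label{SS:admissible}

\begin{lemma}\label{L:admissible}
If $X$ is paracompact and Hausdorff, then $\F a$ has an admissible
representative.
\end{lemma}

\begin{proof}
Let $\beta$ be any representative. Cover $X$ by path-connected open
sets $U_i$ whose loops contract in $X$. Then $\beta=\delta f_i$ on
$U_i$ for some function $f_i$, which we extend by zero to $X$. Take a
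locally finite partition of unity with $\supp\varphi_i\subset U_i$ and
put
$$
f=\sum_i\varphi_if_i,\qquad \alpha=\beta-\delta f .
$$
Let $h\in\Homeo(X,\F a)$. Up to a constant we have
\begin{equation}\label{Eq:sum}
\begin{aligned}
\F K_\alpha(h)&=\F K_\beta(h)+f-f\circ h\\
&=\sum_{i,j}\varphi_i\cdot(\varphi_j\circ h)\cdot
\bigl[\F K_\beta(h)+f_i-f_j\circ h\bigr].
\end{aligned}
\end{equation}
On the open set $U_i\cap h^{-1}U_j$ the coboundary of the bracket is
$(h^*\beta-\beta)+\beta-h^*\beta=0$. So the bracket is constant along
paths in this set, hence locally constant on it. Its coefficient
$\varphi_i\cdot(\varphi_j\circ h)$ is continuous and has support inside
the same set. Thus \eqref{Eq:sum} is a locally finite sum of continuous
functions on $X$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:proof}
Let $S=S^{-1}\subset\Homeo(X,\F a)$ be finite with
$g\in\langle S\rangle$. The functions $\F K_\alpha(s)$, $s\in S$, are
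continuous on a compact space, hence bounded. By \eqref{Eq:K} there is
therefore $C>0$ such that applying an element of $S$ to any path
changes the integral of $\alpha$ by at most~$C$.

Put $u=\F K_\alpha(g)$, and let $\gamma$ be a path between arbitrary
points $x$ and $y$. We can pass from $\gamma$ to $g^n\gamma$ by
applying $g$ a total of $n$ times, or by applying $|g^n|_S$ elements
of~$S$. The first way computes the change of the integral, by
\eqref{Eq:K}, and the second way bounds it:
$$
\Bigl|\sum_{j=0}^{n-1}\bigl(u(g^jy)-u(g^jx)\bigr)\Bigr|
=\Bigl|\int_{g^n\gamma}\alpha-\int_\gamma\alpha\Bigr|
\leq C\,|g^n|_S .
$$
Integrate the sum in $x$ against $\mu$ and in $y$ against $\nu$, where
$\mu$ and $\nu$ are the two given measures. They are $g$-invariant, so
all $n$ terms have the same integral, and
$$
n\,\Bigl|\int u\,d\nu-\int u\,d\mu\Bigr|\leq C\,|g^n|_S
\qquad\text{for all } n\geq1 .
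$$
The coefficient of $n$ is positive by hypothesis. Hence $g$ is
undistorted.
\qed

\section{Further remarks}\label{S:further}

This section concerns the standing assumptions and is not used above.

\begin{remark}\label{R:lpc}
Section~\ref{SS:proof} uses neither a local property of $X$ nor a
separation axiom. Lemma~\ref{L:admissible} also survives without local
path-connectedness, if having a universal cover is taken to mean that
there is a simply connected covering $p\colon\widetilde X\to X$ to
which homeomorphisms lift and whose deck group is transitive on fibres.

Indeed, write $p^*\beta=\delta B$, choose the open sets $U_i$ to have
continuous sections $\sigma_i$ of $p$, and take $f_i=B\circ\sigma_i$.
For a lift $\tilde h$ of $h$, the functions $\F K_\beta(h)\circ p$ and
$B\circ\tilde h-B$ have the same coboundary. So the bracket in
\eqref{Eq:sum} equals
$B\circ\tilde h\circ\sigma_i-B\circ\sigma_j\circ h$ plus a constant.
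The two lifts $\tilde h\circ\sigma_i$ and $\sigma_j\circ h$ of $h$
differ locally by a deck transformation $\tau$, and $B\circ\tau-B$ is
constant because its coboundary vanishes. The bracket is again locally
constant, which is all that the proof needs.
\end{remark}

\begin{example}
The admissibility of $\alpha$ cannot be weakened to the continuity of
the single function $\F K_\alpha(g)$. Let $X=\B S^2\subset\B R^3$ and
$\F a=0$. Let $g$ be an irrational rotation about the $z$-axis and put
$u=1-z^2$. The function $u$ vanishes at the poles and all other orbits
are infinite, so the equation $f\circ g-f=u$ can be solved orbit by
orbit. For $\alpha=\delta f$ the function $\F K_\alpha(g)=u$ is
continuous. Its mean is $0$ for the Dirac measure at a pole and $1$ for
the normalised length on the equator. Yet every rotation of $\B S^2$ is
distorted in some finitely generated group of diffeomorphisms, by
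Calegari and Freedman \cite[Theorem A]{CF}.
\hfill$\diamondsuit$
\end{example}

\end{document}
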